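\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand\eps{\varepsilon}
\newcommand\pG{\partial\Gamma}
\newcommand\tG{\widetilde G}
\newcommand\R{\mathbb R}
\newcommand\cE{\mathcal E}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Harmonic measure classes in negative curvature]
{Harmonic measure classes on the boundary of a negatively curved manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the measure classes on the boundary of the fundamental
group of a closed negatively curved manifold defined by Brownian
motion killed at a constant rate. Unless the manifold is locally
symmetric, we show that they are singular to the visibility and
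Patterson--Sullivan classes for all but finitely many rates, in
particular for all small positive rates. For rate zero we show that,
up to homothety, the metrics whose harmonic measure lies in the
Patterson--Sullivan class form a countable union of finite
dimensional sets. No restriction is placed on the dimension, the
pinching or the fundamental group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a nonelementary hyperbolic group. Izumi, Neshveyev
and Okayasu~\cite{ino} proved that the Martin kernel of a finite
range random walk on $\Gamma$ is H\"older continuous, and computed
the ratio set of the harmonic measure from the periods of this
kernel, that is, from its values at the fixed points of group
elements. By a Livschitz type theorem the periods determine the
measure class itself. One is then led to ask when two naturally
defined classes on $\pG$ can coincide.

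If $\Gamma$ is the fundamental group of a closed negatively curved
manifold $M$, the metric provides three classes: the visibility
class, the Patterson--Sullivan class and the class of the harmonic
measure of Brownian motion. They agree when $M$ is locally symmetric.
Katok~\cite{k1} conjectured that otherwise the first two are
different, and proved this for surfaces. His conjecture has recently
been established in all dimensions~\cite{oai}. The corresponding
statements for the harmonic class are known as Sullivan's conjecture
(harmonic against visibility) and as the question of Katok,
Ledrappier and Kaimanovich (harmonic against Patterson--Sullivan),
see~\cite{su,kai,ls}. For surfaces they are theorems of
Katok~\cite{k2} and Ledrappier~\cite{l1}. In higher dimensions they
are open, see~\cite{fox} for a recent discussion and for a rigidity
theorem under a stronger hypothesis. The parallel problem for finite
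range random walks has been solved for Fuchsian groups by
B\'enard~\cite{be} and Kosenko and Tiozzo~\cite{kt}, and for classes
of real hyperbolic lattices by Bogachev~\cite{bo}.

We prove two results on the harmonic class which are valid for every
closed negatively curved manifold. The Martin kernel of
$\Delta-\lambda$ defines a measure class for every $\lambda\ge0$, and
for $\lambda=0$ this is the harmonic class. We show that if $M$ is not
locally symmetric, then only finitely many of these classes can
coincide with any given class of Gibbs type. Thus both conjectures
become true as soon as Brownian motion is killed at a sufficiently
small positive rate. Next, for $\lambda=0$, we show that the metrics
whose harmonic and Patterson--Sullivan classes coincide depend on
finitely many parameters, up to homothety and a countable
decomposition. These results fall short of the conjectures. We do not
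decide whether $\lambda=0$ can be one of the finitely many exceptional
rates, and our second theorem does not treat the visibility class.

Both proofs rest on a comparison principle which computes periods from
approximate solutions. For large $\lambda$ the classical WKB
approximation shows that the harmonic class approaches the
Patterson--Sullivan class from the direction of the visibility class.
Katok's conjecture and analyticity in $\lambda$ then give the first
theorem. The idea of linking these classes by a family of diffusions
is due to Ledrappier and Shu, who use a drift instead of killing,
see~\cite{ls}. For the second theorem we show that the derivative of
the harmonic periods with respect to the metric is a smoothing
operator. The derivative of the lengths is elliptic, by the work of
Guillarmou and Lefeuvre~\cite{gl} and Guillarmou, Knieper and
Lefeuvre~\cite{gkl}. Our way of passing from the derivative to nearby
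metrics follows~\cite{gkl}, and was applied to Katok's conjecture by
Humbert~\cite{hu}.

\bigskip
\section{Preliminary}

Let $M$ be a closed connected manifold of dimension $n\ge2$ with a
smooth metric $\sigma$ of negative sectional curvature. Let $X$ be its
universal cover, $\Gamma$ the deck group and $o\in X$. We identify the
ideal boundary of $X$ with $\pG$. An element $g\ne e$ has an axis with
attracting end $g^+$ and repelling end $g^-$, and a translation length
$\ell(g)$. We write $(y|z)_x$ for the Gromov product, $\varphi_t$ for
the geodesic flow on $SM$ and $h$ for its topological entropy. For a
function $u$ on $SM$ we denote by $\int_gu$ its integral over the
closed orbit of length $\ell(g)$ defined by~$g$.

A H\"older cocycle is a function $c\colon\Gamma\times\pG\to\R$ such
that
$$
c(g_1g_2,\xi)=c(g_1,\xi)+c(g_2,g_1^{-1}\xi)
$$
and the functions $c(g,\cdot)$ are H\"older continuous with a common
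exponent. Its periods are the numbers $c(g)=c(g,g^+)$, $g\ne e$. We
call $c$ positive if $c(g)\ge\eps\ell(g)$ for some $\eps>0$ and all
$g\ne e$. In this case there are a unique $\delta_c>0$ and a unique
probability measure $\nu_c$ on $\pG$ such that
$$
\frac{dg\nu_c}{d\nu_c}(\xi)=e^{\delta_cc(g,\xi)}.
$$
Two measures $\nu_c$ and $\nu_{c'}$ are equivalent if
$\delta_cc(g)=\delta_{c'}c'(g)$ for all $g\ne e$, and are mutually
singular otherwise. See~\cite{l2} for these facts and for the next two
examples.

Let $b_\xi$ be the Busemann function which vanishes at $o$ and tends
to $-\infty$ in the direction of $\xi$. The cocycle $-b_\xi(go)$ has
periods $\ell(g)$ and exponent $h$. It defines the
Patterson--Sullivan class.

Let $v_{x,\xi}$ be the unit vector at $x$ pointing to $\xi$, and put
$B(v_{x,\xi})=\Delta b_\xi(x)$. The function $B$ is positive and
H\"older continuous on $SM$. It is smooth along weak stable leaves,
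with bounded derivatives of every order. Put
$$
a_\xi(x)=\lim_{T\to\infty}\left(\int_0^TB(\varphi_tv_{o,\xi})dt
-\int_0^{T+b_\xi(x)}B(\varphi_tv_{x,\xi})dt\right).
$$
Since the flow contracts strong stable leaves exponentially, $a_\xi$
is smooth and its derivatives of each positive order are bounded
uniformly in $x$ and $\xi$. Differentiating along a geodesic we get
\begin{equation}\label{eTransport}
-\langle\nabla b_\xi,\nabla a_\xi\rangle=\Delta b_\xi.
\end{equation}
The cocycle $a_\xi(go)$ has periods $j(g)=\int_gB$. The Liouville
measure is the equilibrium state of $-B$, the pressure of $-B$ is
zero, and the cocycle defines the visibility class.

By the theorems of Katok~\cite{k1} for $n=2$ and of~\cite{oai} for
$n\ge3$, the Liouville measure has maximal entropy only if $M$ is
locally symmetric. If the ratio $j(g)/\ell(g)$ is independent of $g$,
then $B$ is cohomologous to a constant by Livschitz' theorem, so the
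Liouville measure has maximal entropy. We shall use the result in the
following form.

\begin{theorem}[\cite{k1,oai}]\label{Katok}
If $j(g)/\ell(g)$ is independent of $g\ne e$, then $M$ is locally
symmetric.
\end{theorem}

We next recall some potential theory. Let $\lambda_0>0$ be the bottom
of the spectrum of $-\Delta$ on $X$. For $\lambda>-\lambda_0$ let
$G_\lambda$ be the Green function of $\lambda-\Delta$, and put
$\tG_\lambda=\min\{G_\lambda,1\}$. The Martin boundary is $\pG$, and
the Martin kernel is
$$
K_\lambda(x,\xi)=\lim_{z\to\xi}\frac{G_\lambda(x,z)}{G_\lambda(o,z)}.
$$
We often omit the subscript $\lambda$. Throughout the paper $C$ and
$\alpha$ denote positive constants which may change from line to line.

If $u$ is a positive solution of $\Delta u=\lambda u$ on a unit ball,
then by the Harnack inequality and elliptic estimates the derivatives
of $\log u$ of each positive order are uniformly bounded at the
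center. Since $-\lambda$ lies below the spectrum, we also have
\begin{equation}\label{eL2}
\int_{d(x,z)\ge R}\tG(x,z)^2dz\le Ce^{-\alpha R}.
\end{equation}
In particular, $\tG$ decays exponentially. Ancona's inequality says
that
\begin{equation}\label{eAncona}
C^{-1}\tG(x,y)\tG(y,z)\le\tG(x,z)\le C\tG(x,y)\tG(y,z)
\end{equation}
if $y$ is within a fixed distance of the segment $[x,z]$. Finally, if
$d(x,y)\le1$ and $(z|\xi)_x\ge2$, then
\begin{equation}\label{eHolder}
\left|\frac{G(y,z)}{G(x,z)}-\frac{K(y,\xi)}{K(x,\xi)}\right|
\le Ce^{-\alpha(z|\xi)_x},
\end{equation}
and the same is true in the limit $z\to\eta\in\pG$. See
\cite{an,as,ll} for (\ref{eAncona}) and (\ref{eHolder}).

It follows that $\log K_\lambda(go,\xi)$ is a H\"older cocycle. We
denote its periods by
$$
\ell_\lambda(g)=\log K_\lambda(go,g^+).
$$
The number $e^{-\ell_\lambda(g)}$ is the analogue of $r(g)$
in~\cite{ino}. The cocycle is positive by Lemma~\ref{Basic} below. We
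denote the corresponding measure by $\nu_\lambda$ and call it the
$\lambda$-harmonic measure. For $\lambda=0$ the exponent equals $1$
and $\nu_0$ is the hitting distribution of Brownian motion.

\bigskip
\section{A comparison principle for periods}

Periods do not depend on the base point. When an element $g\ne e$ is
fixed, we take $o$ on its axis. We denote by $D_g$ the set of points
whose nearest point on the axis belongs to $[o,go)$. This is a
fundamental domain for $\langle g\rangle$. For $z\in D_g$ the rays
from $z$ to $g^\pm$ pass within a bounded distance of $o$. Hence by
(\ref{eAncona}) we have, with a constant depending on $g$ and
$\lambda$,
\begin{equation}\label{eSlab}
K_\lambda(z,g^\pm)\le C\tG_\lambda(o,z)\ \ \hbox{for}\ z\in D_g.
\end{equation}

\begin{lemma}\label{Basic}
For every $g\ne e$ the function $\lambda\mapsto\ell_\lambda(g)$ is
concave, and
\begin{equation}\label{ePeriod}
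C^{-1}e^{-|k|\ell_\lambda(g)}\le\tG_\lambda(o,g^ko)
\le Ce^{-|k|\ell_\lambda(g)}\ \ \hbox{for}\ k\in\mathbb Z.
\end{equation}
For $\lambda,\lambda'$ in a compact subinterval of
$(-\lambda_0,\infty)$ and all $g\ne e$ we have
$$
C^{-1}\ell(g)\le\ell_\lambda(g)\le C\ell(g),\qquad
|\ell_\lambda(g)-\ell_{\lambda'}(g)|\le C|\lambda-\lambda'|\,\ell(g).
$$
The constant in the last inequality can be chosen uniformly for
metrics $C^2$-close to $\sigma$.
\end{lemma}

\begin{proof}
For $k\ge0$ we have $K_\lambda(g^ko,g^+)=e^{k\ell_\lambda(g)}$, and by
(\ref{eAncona}) this is comparable with $\tG_\lambda(o,g^ko)^{-1}$.
Since the Green function is symmetric, we get (\ref{ePeriod}). The
Green function is the Laplace transform of the heat kernel, so it is
logarithmically convex in $\lambda$. Therefore $\ell_\lambda(g)$ is
concave.

The lower bound for $\ell_\lambda(g)$ follows from the exponential
decay of the Green function. The upper bound follows from the Harnack
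inequality, whose constant depends only on the dimension and on bounds
for $\lambda$ and the curvature. A concave function with values in
$[0,C\ell(g)]$ on an interval has Lipschitz constant $O(\ell(g))$ on
any smaller compact interval. Since $\lambda_0$ depends continuously
on the metric, this proves the remaining assertions.
\end{proof}

\begin{proposition}\label{Compare}
Let $g\ne e$, $\lambda>-\lambda_0$ and $s>0$. Let $u$ be a positive
$C^2$ function on $X$ such that $u(gx)=e^su(x)$.
\begin{itemize}
\item[(1)] If $\Delta u\le\lambda u$, then $s\le\ell_\lambda(g)$.
\item[(2)] If $\Delta u\ge\lambda u$, $|\nabla u|\le Cu$ and
$u\in L^2(D_g)$, then $s\ge\ell_\lambda(g)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1). Let $m$ be the minimum of $u$ on the unit sphere around $o$. On
the unit sphere around $g^ko$ we have $u\ge me^{ks}$ and
$G(\cdot,g^ko)\le C$. Apply the maximum principle to the Green
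functions of an exhaustion of $X$ by balls and pass to the limit. We
get
$$
G(x,g^ko)\le Cm^{-1}e^{-ks}u(x)\ \ \hbox{if}\ d(x,g^ko)\ge1.
$$
Taking $x=o$ and using (\ref{ePeriod}) we obtain
$s\le\ell_\lambda(g)$.

(2). Assume $s<\ell_\lambda(g)$. For $z\in D_g$ the segment
$[o,g^kz]$ passes within a bounded distance of $g^ko$. Hence by
(\ref{eAncona}), (\ref{ePeriod}) and (\ref{eL2})
$$
\int_X\tG(o,z)u(z)dz\le C\sum_{k\in\mathbb Z}
e^{ks-|k|\ell_\lambda(g)}\int_{D_g}\tG(o,z)u(z)dz<\infty.
$$
Choose smooth functions $0\le\chi_R\le1$ which are equal to $1$ on the
ball of radius $R$ around $o$, vanish outside the ball of radius
$R+1$, and have uniformly bounded gradient and Laplacian. Then for
large $R$
$$
u(o)=\int_XG(o,z)\,(\lambda-\Delta)(\chi_Ru)(z)\,dz
\le C\int_{R\le d(o,z)\le R+1}\tG(o,z)u(z)dz.
$$
The right hand side tends to zero as $R\to\infty$. This contradicts
$u(o)>0$.
\end{proof}

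\bigskip
\section{Dependence on the killing rate}

The next result shows that both the lengths and the periods of the
visibility class can be read off from the Martin kernels.

\begin{proposition}\label{WKB}
There is $C$ such that for all sufficiently large $\lambda$ and all
$g\ne e$
$$
\left|\ell_\lambda(g)-\sqrt\lambda\,\ell(g)-\frac12j(g)\right|
\le\frac{C}{\sqrt\lambda}\,\ell(g).
$$
\end{proposition}

\begin{proof}
Let $\xi=g^+$ and $\kappa>0$, and put
$u=\exp(-\kappa b_\xi+a_\xi/2)$. Then
$$
u(gx)=e^{\kappa\ell(g)+j(g)/2}u(x).
$$
Since $|\nabla b_\xi|=1$, we have
$$
\frac{\Delta u}{u}=\kappa^2
-\kappa\bigl(\Delta b_\xi+\langle\nabla b_\xi,\nabla a_\xi\rangle\bigr)
+\frac14|\nabla a_\xi|^2+\frac12\Delta a_\xi.
$$
The term linear in $\kappa$ vanishes by (\ref{eTransport}). Thus
$|\Delta u-\kappa^2u|\le C_0u$, where $C_0$ does not depend on
$\kappa$ and $g$.

On $D_g$ the difference $b_\xi(z)-d(o,z)$ is bounded, and
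$|a_\xi(z)|\le Cd(o,z)$ with $C$ independent of $g$. As the volume of
balls grows at most exponentially, $u\in L^2(D_g)$ once $\kappa$
exceeds a constant independent of $g$. Apply
Proposition~\ref{Compare}\,(1) with $\kappa^2=\lambda-C_0$ and
Proposition~\ref{Compare}\,(2) with $\kappa^2=\lambda+C_0$. We get
$$
\sqrt{\lambda-C_0}\;\ell(g)\le\ell_\lambda(g)-\frac12j(g)
\le\sqrt{\lambda+C_0}\;\ell(g),
$$
which proves the proposition.
\end{proof}

\begin{proposition}\label{Analytic}
For every $g\ne e$ the function $\lambda\mapsto\ell_\lambda(g)$ is
real analytic on $(-\lambda_0,\infty)$.
\end{proposition}

\begin{proof}
Put $Y=X/\langle g\rangle$ and
$$
\phi=\frac{b_{g^-}-b_{g^+}}{2\ell(g)}.
$$
Then $\phi(gx)=\phi(x)+1$, and $\phi$ is bounded on $D_g$. The angle
between $v_{x,g^+}$ and $v_{x,g^-}$ tends to zero as $x$ moves away
from the axis. Since $B$ is uniformly continuous, it follows that
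$|\nabla\phi|$ and $\Delta\phi$ vanish at infinity on $Y$. Hence
$$
H_s=-e^{-s\phi}\Delta e^{s\phi}
=-\Delta-2s\langle\nabla\phi,\nabla\,\cdot\,\rangle
-s\Delta\phi-s^2|\nabla\phi|^2,\qquad s\in\mathbb C,
$$
is a holomorphic family of relatively compact perturbations of
$-\Delta$ on $L^2(Y)$, with domain $H^2(Y)$.

The spectrum of $-\Delta$ on $Y$ is contained in
$[\lambda_0,\infty)$. Indeed, it suffices to lift a test function to
$X$, multiply it by a fixed cutoff function of $\phi/k$, and let
$k\to\infty$ in the Rayleigh quotient. Therefore the spectrum of $H_s$
outside $[\lambda_0,\infty)$ consists of isolated eigenvalues of
finite algebraic multiplicity.

Fix $\lambda>-\lambda_0$ and put $s=\ell_\lambda(g)$. The functions
$$
k_\pm=e^{\mp s\phi}K_\lambda(\cdot,g^\pm)
$$
are $g$-invariant and positive. They belong to $H^2(Y)$ by
(\ref{eSlab}), (\ref{eL2}) and the Harnack inequality. We have
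$H_sk_+=-\lambda k_+$ and $H_s^*k_-=H_{-s}k_-=-\lambda k_-$.

We claim that $-\lambda$ is an algebraically simple eigenvalue of
$H_s$. Let $p$ be a real eigenfunction. By Kato's inequality the
distribution $(H_s+\lambda)|p|$ is a nonpositive measure. Test it
against $k_-$ multiplied by cutoff functions increasing to $1$. Since
$|p|\in H^1(Y)$ and $(H_s^*+\lambda)k_-=0$, the result tends to zero.
Hence $(H_s+\lambda)|p|=0$, and by the strong maximum principle $p$
has no zeros. Thus the eigenspace is one dimensional. The range of
$H_s+\lambda$ is orthogonal to $k_-$, so it does not contain $k_+$.
This proves the claim.

By analytic perturbation theory~\cite[Chapter~VII]{kato}, for $s'$
close to $s$ the operator $H_{s'}$ has a unique eigenvalue $E(s')$
close to $-\lambda$, and $E$ is holomorphic. The argument above shows
that $-\lambda'$ is an eigenvalue of $H_{\ell_{\lambda'}(g)}$ for
every $\lambda'>-\lambda_0$. By continuity of the periods we conclude
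that
$$
E(\ell_{\lambda'}(g))=-\lambda'
$$
for $\lambda'$ close to $\lambda$. Since $\ell_{\lambda'}(g)$ is
Lipschitz in $\lambda'$ by Lemma~\ref{Basic}, this identity forces
$E'(s)\ne0$. The inverse function theorem finishes the proof.
\end{proof}

\bigskip
\section{Dependence on the metric}

In this section $\lambda=0$. We denote by $\|f\|_t$ the Sobolev norm
of order $t$ of a symmetric $2$-tensor $f$ on $M$. Quantities defined
by the metric $\sigma'=\sigma+f$ are marked with a prime. Our goal is
to show that the first variation of $\ell_0$ is controlled by a
Sobolev norm of $f$ of negative order.

Fix $\xi\in\pG$, write $K=K_0(\cdot,\xi)$ and put
$$
Q(x,y,z)=\left(\frac{G(x,z)}{K(x)}-\frac{G(y,z)}{K(y)}\right)K(z).
$$
This function does not depend on the normalization of $K$.

\begin{lemma}\label{Kernel}
If $d(x,y)\le1$, then for all $R\ge0$
$$
\int_{d(x,z)\ge R}|Q(x,y,z)|\,dz\le Ce^{-\alpha R},
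$$
where the constants do not depend on $x$, $y$ and $\xi$.
\end{lemma}

\begin{proof}
We may assume $K(x)=1$. The integral over the ball of radius $3$
around $x$ is bounded, so consider points with $d(x,z)\ge3$. Let $p_t$
be the point at distance $t$ from $x$ on the ray $[x,\xi)$, and let
$t$ be the integer part of $(z|\xi)_x$. The point $p_t$ is within a
bounded distance of both $[x,z]$ and $[z,\xi)$. By (\ref{eAncona})
$$
G(x,z)\le C\tG(x,p_t)\tG(p_t,z),\qquad
K(z)\le C\,\frac{\tG(p_t,z)}{\tG(x,p_t)}.
$$
Together with (\ref{eHolder}), or with the Harnack inequality when
$t<2$, this gives
$$
|Q(x,y,z)|\le Ce^{-\alpha t}G(x,z)K(z)\le Ce^{-\alpha t}\tG(p_t,z)^2.
$$
If $d(x,z)\ge R$, then $d(p_t,z)\ge R-t$. Hence by (\ref{eL2}) the
integral over the points under consideration is at most
$$
C\sum_{t=0}^\infty e^{-\alpha t}e^{-\alpha\max\{R-t,0\}}
\le Ce^{-\alpha R/2}.
$$
\end{proof}

\begin{proposition}\label{Variation}
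There exist $\beta>0$ and a linear map $f\mapsto\psi_f\in
C^\beta(SM)$ such that
\begin{equation}\label{eSmoothing}
\|\psi_f\|_{C^\beta}\le C\|f\|_{-2},
\end{equation}
and such that for all $f$ sufficiently small in $C^2$ and all $g\ne e$
\begin{equation}\label{eVariation}
\left|\ell_0'(g)-\ell_0(g)-\int_g\psi_f\right|
\le C\|f\|_{C^2}^2\,\ell(g).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Delta'=\Delta+P_f+R_f$. Here $P_f$ is a second order operator
whose coefficients are linear in $f$ and $\nabla f$, and the
coefficients of $R_f$ are $O(\|f\|_{C^1}^2)$. For $\xi\in\pG$ put
$$
s_\xi=\frac{P_fK}{K},\qquad
w_\xi(x)=\int_XQ(x,o,z)s_\xi(z)\,dz.
$$
By the Harnack inequality $\|s_\xi\|_{C^1}\le C\|f\|_{C^2}$. Since
$Q(x,y,z)+Q(y,o,z)=Q(x,o,z)$, Lemma~\ref{Kernel} shows that the
integral converges and that
\begin{equation}\label{eDiff}
w_\xi(x)-w_\xi(y)=\int_XQ(x,y,z)s_\xi(z)\,dz=O(\|f\|_{C^2})
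\ \ \hbox{if}\ d(x,y)\le1.
\end{equation}
As $K$ is harmonic, $\Delta(Kw_\xi)=-Ks_\xi$, that is,
\begin{equation}\label{eCorrector}
\Delta w_\xi+2\langle\nabla\log K,\nabla w_\xi\rangle=-s_\xi.
\end{equation}
By (\ref{eDiff}) and the Schauder estimates we get
\begin{equation}\label{eGrad}
|\nabla w_\xi|+|\nabla^2w_\xi|\le C\|f\|_{C^2}.
\end{equation}
It also follows from (\ref{eDiff}) that $w_{g\xi}(gx)-w_\xi(x)$ is
independent of $x$.

Choose a smooth $\Gamma$-invariant kernel $\chi(x,y)$ supported in
$d(x,y)\le1/2$ such that $\int\chi(x,y)dy=1$. Put $\bar
w_\xi(x)=\int\chi(x,y)w_\xi(y)dy$ and define
$$
\psi_f(v)=d\bar w_\xi(v)\ \ \hbox{for}\ v=v_{x,\xi}.
$$
This function is $\Gamma$-invariant and depends linearly on $f$.

\smallskip

We first prove (\ref{eVariation}). Let $\xi=g^+$. Then
$w_\xi(gx)-w_\xi(x)$ is a constant. It equals $\bar w_\xi(gx)-\bar
w_\xi(x)$, and hence equals $\int_g\psi_f$. Therefore the function
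$u=Ke^{w_\xi}$ satisfies
$$
u(gx)=e^su(x),\ \ \hbox{where}\ \ s=\ell_0(g)+\int_g\psi_f.
$$
By (\ref{eGrad}) and Lemma~\ref{Basic} we have $s>0$ for all $g$ if
$f$ is small. By (\ref{eCorrector}) and (\ref{eGrad})
$$
\Delta u=(-s_\xi+|\nabla w_\xi|^2)u,\qquad
P_fu=\bigl(s_\xi+O(\|f\|_{C^2}^2)\bigr)u.
$$
Thus $|\Delta'u|\le\eps u$ with $\eps=C\|f\|_{C^2}^2$.

By (\ref{eSlab}) and (\ref{eGrad}), on $D_g$ the function $u$ is
bounded by a multiple of
$$
\tG(o,z)\exp\bigl(C\|f\|_{C^2}\,d(o,z)\bigr),
$$
where the constant in the exponent is independent of $g$. So by
(\ref{eL2}) we have $u\in L^2(D_g)$ for all $g$ if $f$ is small. The
group $\langle g\rangle$ acts properly and cocompactly on
$(X\cup\pG)\setminus\{g^\pm\}$, so the domain $D'_g$ is covered by
finitely many translates of $D_g$. Hence Proposition~\ref{Compare}
applies to $u$ and $\sigma'$, and gives
$$
\ell'_{-\eps}(g)\le s\le\ell'_\eps(g).
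$$
Now (\ref{eVariation}) follows from the last part of
Lemma~\ref{Basic}.

\smallskip

We turn to (\ref{eSmoothing}). For $v=v_{x,\xi}$ let $\theta_v(y)$ be
the derivative of $\chi(x,y)$ with respect to $x$ in the direction of
$v$. Then $\int\theta_v=0$, so by (\ref{eDiff})
$$
\psi_f(v)=\int_XT_v(z)s_\xi(z)\,dz,
$$
where
$$
T_v(z)=\int_X\theta_v(y)Q(y,x,z)\,dy
=K(z)\int_XG(z,y)\frac{\theta_v(y)}{K(y)}\,dy.
$$
Normalize $K(x)=1$. The function $T_v/K$ is smooth, its derivatives
are uniformly bounded on the ball of radius $3$ around $x$, and it is
harmonic outside the unit ball. Lemma~\ref{Kernel}, the Harnack
inequality and interior estimates for harmonic functions therefore
give
\begin{equation}\label{eT}
\int_{d(x,z)\ge R}|\nabla^iT_v|\,dz\le C_ie^{-\alpha R}
\ \ \hbox{for all}\ i\ge0.
\end{equation}
The function $s_\xi$ is linear in $f$ and $\nabla f$, with
coefficients whose derivatives of every order are bounded. Integrate
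by parts and sum over the translates of a fundamental domain. We
obtain
$$
\psi_f(v)=\int_M\langle\Xi_v,f\rangle,
$$
where by (\ref{eT}) all derivatives of the tensor $\Xi_v$ are bounded
in $L^1(M)$, uniformly in $v$. By the Sobolev inequality it follows
that
\begin{equation}\label{eSup}
|\psi_f(v)|\le C\|f\|_{-3}.
\end{equation}

Let now $v=v_{x,\xi}$ and $\hat v=v_{\hat x,\hat\xi}$ be at a small
distance $r$. Then $(\xi|\hat\xi)_x\ge\alpha\log(1/r)$. Normalize both
Martin kernels at $x$, and let $R$ be a small multiple of $\log(1/r)$.
Applying (\ref{eHolder}) along segments issuing from $x$ we see that
the two kernels differ by at most $Ce^{CR}r^\alpha$ on the ball of
radius $R+1$ around $x$. By interior estimates the same is true for
their first two derivatives on the ball of radius $R$. Moreover, the
kernels and their reciprocals are bounded there by $Ce^{CR}$, and
$\theta_v-\theta_{\hat v}=O(r)$. Using (\ref{eT}) outside the ball we
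get
$$
|\psi_f(v)-\psi_f(\hat v)|
\le C(e^{CR}r^\alpha+e^{-\alpha R})\|f\|_{C^2}.
$$
If the multiple defining $R$ is small enough, the right hand side is
at most $Cr^{\alpha'}\|f\|_{n+3}$ for some $\alpha'>0$. Thus the
linear functional $f\mapsto\psi_f(v)-\psi_f(\hat v)$ has norm
$O(r^{\alpha'})$ on $H^{n+3}$, and by (\ref{eSup}) norm $O(1)$ on
$H^{-3}$. By interpolation it has norm $O(r^\beta)$ on $H^{-2}$ for
some $\beta>0$. Together with (\ref{eSup}) this proves
(\ref{eSmoothing}).
\end{proof}

\bigskip
\section{Singularity of harmonic measures}

We can now prove our first main result.

\begin{theorem}\label{Main1}
Let $M$ be a closed negatively curved manifold which is not locally
symmetric, and let $c$ be a positive H\"older cocycle. Then the set of
$\lambda>-\lambda_0$ for which $\nu_\lambda$ is not singular to
$\nu_c$ is bounded from above and has no accumulation points in
$(-\lambda_0,\infty)$.
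\end{theorem}

\begin{proof}
By Theorem~\ref{Katok} there are $g_1,g_2\in\Gamma\setminus\{e\}$ such
that
$$
\theta=\frac{j(g_1)}{\ell(g_1)}-\frac{j(g_2)}{\ell(g_2)}\ne0.
$$
The function $F(\lambda)=\ell_\lambda(g_1)/\ell_\lambda(g_2)$ is real
analytic by Proposition~\ref{Analytic}. By Proposition~\ref{WKB}
$$
F(\lambda)=\frac{\ell(g_1)}{\ell(g_2)}
\left(1+\frac{\theta}{2\sqrt\lambda}+O\Bigl(\frac1\lambda\Bigr)\right)
\ \ \hbox{as}\ \lambda\to\infty.
$$
Thus $F$ has a limit at infinity and is different from this limit for
all large $\lambda$. It follows that $F$ is nonconstant and that each
of its level sets is bounded from above. By analyticity no level set
has an accumulation point in $(-\lambda_0,\infty)$. If $\nu_\lambda$
is not singular to $\nu_c$, then the periods of the two cocycles are
proportional, whence $F(\lambda)=c(g_1)/c(g_2)$.
\end{proof}

The logarithm of the Martin kernel of a finitely supported
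nondegenerate random walk on $\Gamma$ is a positive H\"older cocycle,
by~\cite[Theorem~3.3]{ino} and the exponential decay of its Green
function. So the theorem applies to the harmonic measures of such
walks as well.

\begin{corollary}
Assume that $M$ is not locally symmetric.
\begin{itemize}
\item[(1)] For all but finitely many $\lambda\ge0$ the
$\lambda$-harmonic, visibility and Patterson--Sullivan classes are
pairwise singular. In particular, this is so for all sufficiently
small $\lambda>0$.
\item[(2)] Any measure class contains $\nu_\lambda$ for at most
finitely many $\lambda\ge0$.
\item[(3)] The harmonic measure of a given finite range nondegenerate
random walk on $\Gamma$ is singular to $\nu_\lambda$ for all but
finitely many $\lambda\ge0$.
\end{itemize}
\end{corollary}

We next consider $\lambda=0$. Denote by $\cE$ the set of smooth
negatively curved metrics on $M$ with $h=1$ whose harmonic measure is
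not singular to the Patterson--Sullivan class. Both classes are
unchanged when the metric is rescaled, so the condition $h=1$ is only
a normalization. The two cocycles then have exponent $1$, and
therefore
\begin{equation}\label{eE}
\ell_0(g)=\ell(g)\ \ \hbox{for all}\ g\ne e\ \hbox{and all metrics in}\ \cE.
\end{equation}

\begin{theorem}\label{Main2}
Let $M$ be a closed manifold. There are countably many sets
$\cE_i\subset\cE$ such that every metric in $\cE$ is isometric to a
member of some $\cE_i$, and each $\cE_i$, with the distance given by
the $H^{-1/2}$ norm, is bi-Lipschitz equivalent to a subset of a
finite dimensional Euclidean space.
\end{theorem}

To prove the theorem we need three known results. For a symmetric
$2$-tensor $f$ put $\pi^*f(v)=f(v,v)$. Let $m$ be the Liouville
probability measure. First, by~\cite[Proposition~2.1]{gl}, if $f$ is
small in $C^3$ then for all $g\ne e$
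\begin{equation}\label{eLength}
\left|\ell'(g)-\ell(g)-\frac12\int_g\pi^*f\right|
\le C\|f\|_{C^3}^2\,\ell(g).
\end{equation}

Second, the pressure $P$ is real analytic on $C^\beta(SM)$, see
\cite{pp}, so that for $u$ small in $C^\beta$
\begin{equation}\label{ePressure}
P(-B+u)=\int u\,dm+\frac12\Var(u)+O(\|u\|_{C^\beta}^3).
\end{equation}
Here $\Var(u)$ is the asymptotic variance of $u-\int u\,dm$ with
respect to $m$. Its square root is a continuous seminorm on
$C^\beta(SM)$.

Third, let $D_\sigma$ be the symmetrized covariant derivative on
$1$-forms. Every $f$ decomposes as $f=f^s+D_\sigma p$ with
$D_\sigma^*f^s=0$, and $\|p\|_{t+1}\le C_t\|f\|_t$ for all $t$. By the
coercivity estimate of~\cite[Section~2]{gkl},
\begin{equation}\label{eCoercive}
\|f^s\|_{-1/2}^2\le C\Var(\pi^*f)+C\left(\int\pi^*f\,dm\right)^2.
\end{equation}

Put $k=5n+22$.

\begin{lemma}\label{Apriori}
Let $\sigma\in\cE$ and let $\sigma_0$ be any smooth metric on $M$.
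There are $\eps>0$ and $C$ such that if $\sigma+f\in\cE$,
$D_{\sigma_0}^*f=0$ and $\|f\|_k<\eps$, then
$$
\|f\|_{-1/2}\le C\|f\|_{-2}.
$$
\end{lemma}

\begin{proof}
Assume $f\ne0$, and put $\eta=\|f\|_{C^3}$ and
$u=\frac12\pi^*f-\psi_f$. By (\ref{eSmoothing}) we have
$\|u\|_{C^\beta}\le C\eta$. Applying (\ref{eE}) to $\sigma$ and
$\sigma+f$, and subtracting (\ref{eVariation}) from (\ref{eLength}),
we get
$$
\left|\int_gu\right|\le C\eta^2\ell(g)\ \ \hbox{for all}\ g\ne e.
$$
Measures on closed orbits are dense among invariant probability
measures. Hence the integral of $u$ with respect to any invariant
probability measure is $O(\eta^2)$. By the variational principle
$|P(-B+tu)|\le C\eta^2t$ for $t>0$. Take $t=\eta^{-1/2}$. Then $tu$ is
small in $C^\beta$, and (\ref{ePressure}) gives
$$
\Var(u)\le C\left(\frac{\eta^2}{t}+t\eta^3\right)=2C\eta^{5/2}.
$$
Therefore, by (\ref{eSmoothing}),
$$
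\Var(\pi^*f)^{1/2}\le2\Var(u)^{1/2}+2\Var(\psi_f)^{1/2}
\le C\eta^{5/4}+C\|f\|_{-2}.
$$
The integral $\int\pi^*f\,dm$ is a multiple of the integral of the
trace of $f$, so it is $O(\|f\|_{-2})$. Hence by (\ref{eCoercive})
\begin{equation}\label{eSol}
\|f^s\|_{-1/2}\le C\eta^{5/4}+C\|f\|_{-2}.
\end{equation}

Since $D_{\sigma_0}^*f=0$, we have $D_{\sigma_0}^*D_\sigma
p=-D_{\sigma_0}^*f^s$. The principal symbol of $D_\sigma$ does not
depend on the metric, so the operator $D_{\sigma_0}^*D_\sigma$ is
elliptic. Thus
$$
\|p\|_{1/2}\le C\|f^s\|_{-1/2}+C\|p\|_{-1}
\le C\|f^s\|_{-1/2}+C\|f\|_{-2}.
$$
It follows that (\ref{eSol}) holds with $f$ in place of $f^s$.

Finally, $n+4=\frac45\left(-\frac12\right)+\frac15k$. By the Sobolev
and interpolation inequalities
$$
\eta^{5/4}\le C\|f\|_{n+4}^{5/4}\le C\|f\|_{-1/2}\,\|f\|_k^{1/4}.
$$
If $\eps$ is small, this term can be absorbed in the left hand side,
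and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
For a smooth negatively curved metric $\sigma_0$ put
$$
S(\sigma_0)=\{\sigma\in\cE\mid D_{\sigma_0}^*(\sigma-\sigma_0)=0\}.
$$
By Ebin's slice theorem~\cite{eb}, see also~\cite[Section~2]{gkl},
every metric of $\cE$ which is sufficiently close to $\sigma_0$ is
isometric to a member of $S(\sigma_0)$. The space of smooth metrics is
second countable. Hence it suffices to cover each set $S=S(\sigma_0)$
by countably many sets with the required property.

Define the Sobolev norms by means of the rough Laplacian of
$\sigma_0$, and let $\Pi_N$ be the orthogonal projection onto the span
of its first $N$ eigentensors. Then
$$
\|f-\Pi_Nf\|_{-2}\le\eps_N\|f\|_{-1/2},\ \ \hbox{where}\ \eps_N\to0.
$$
Let $S_N$ be the set of $\sigma\in S$ such that
\begin{equation}\label{eGraph}
\|\sigma'-\sigma\|_{-1/2}\le N\|\Pi_N(\sigma'-\sigma)\|_{-1/2}
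\end{equation}
for all $\sigma'\in S$ with $\|\sigma'-\sigma\|_k<1/N$.

Let $\sigma\in S$, and let $\eps$ and $C$ be the constants of
Lemma~\ref{Apriori}. For $\sigma'\in S$ and $f=\sigma'-\sigma$ with
$\|f\|_k<\eps$ we have
$$
\|f\|_{-1/2}\le C\|\Pi_Nf\|_{-1/2}+C\eps_N\|f\|_{-1/2}.
$$
So $\sigma\in S_N$ as soon as $C\eps_N\le1/2$, $N\ge2C$ and
$N\ge1/\eps$. Thus $S=\bigcup_NS_N$.

Since $H^k$ is separable, $S_N$ is a countable union of sets of
diameter less than $1/N$ in $H^k$. By (\ref{eGraph}) the restriction
of $\Pi_N$ to any of these sets is a bi-Lipschitz embedding into a
space of dimension $N$. This completes the proof.
\end{proof}

\bigskip

\end{document}
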